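# An asymptotic formula for the mean order of a random permutation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_n$ be the mean order of an element of the symmetric group $S_n$. We prove an unconditional asymptotic formula for $\mu_n$ itself. Previously only the leading term of $\log\mu_n$ was known. We also show that $\log\mu_n$ exceeds the prediction of the classical Euler product by $(0.1927\ldots+o(1))\,n^{1/4}(\log n)^{3/4}$. It follows that the Riemann hypothesis is equivalent to an eventual lower bound for $\mu_n$.

## 1. Introduction

Put $s_n=\sqrt{n/\log n}$ and
$$k(r)=-\log(1-e^{-r}),\quad h=\log(1+k),\quad A=\int_0^\infty h(r)\,dr,\quad c=2\sqrt{2A}=2.9904\ldots$$

### Previous results

Erdős and Turán [ET] raised the problem of estimating $\mu_n$. Schmutz [Sc] proved $\log\mu_n=O(s_n)$, and Goh and Schmutz [GS] proved $\log\mu_n\sim cs_n$. The best estimate we know of is Stong's [St]:
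$$\log\mu_n=cs_n+O\Big(\frac{\sqrt n\,\log\log n}{\log n}\Big).$$
As recalled in [Si], Goh and Schmutz regarded an asymptotic formula for $\mu_n$ itself as probably out of reach. Singh [Si] recently compared the contributions of even and odd permutations, but did not refine the estimate of $\mu_n$.

### New results

Our formula is of saddle-point type. It involves the primes and the fixed point of an explicit contraction. For small $t>0$ put
$$X=\frac1t,\quad L=\log X,\quad Q=X^{1/1000},\quad y=\frac{\sqrt X}{Q},\quad M=XL^2,\quad Y=\frac My,\quad \nu_\ell=\frac{e^{-\ell t}}{\ell}.$$
Let $m=\operatorname{lcm}(1,\dots,\lfloor y\rfloor)$, and let $m_p\ge1$ be the largest power of the prime $p$ dividing $m$.

An *atom* is a prime power in $(y,M]$, and $\mathcal A_p$ is the set of atoms that are powers of $p$. The atoms of an integer $\ell\le M$ are the atoms $u$ with $u\,\|\,\ell$. There are at most two, since $y^3>M$.

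Let $b_u$ be the sum of $\nu_\ell$ over the $\ell\le M$ whose only atom is $u$. For $u\ne v$ let $b_{uv}$ be the sum over those whose atoms are $u$ and $v$, and put $b_{uu}=0$. For a positive vector $\lambda$ indexed by the atoms and $d\in\{m_p\}\cup\mathcal A_p$, put
$$g_p(d,\lambda)=d+\sum_{u\in\mathcal A_p,\ u>d}\Big(u-\frac up\Big)\Big(1-\exp\Big(-\sum_{v\in\mathcal A_p,\ v\ge u}\lambda_v\Big)\Big).$$
The equations
$$\lambda_u=b_u+\sum_vb_{uv}\xi_v,\qquad \xi_u=\frac{g_p(u,\lambda)}{g_p(m_p,\lambda)}\qquad(u\in\mathcal A_p)\tag{1}$$
have a unique positive solution, and iteration from $\xi\equiv1$ converges to it (Section 4). With this solution put $K_{uv}=b_{uv}\xi_v(\xi_v-1)$ and
$$\mathcal Z(t)=\frac{\prod_{p\le M}g_p(m_p,\lambda)}{\sqrt{\det(I+K)}}\ \exp\Big(-\frac12\sum_{u,v}b_{uv}(\xi_u-1)(\xi_v-1)\Big).$$

**Theorem 1.** *Let $t_n=\sqrt{2A/(n\log n)}$. As $n\to\infty$,*
$$\mu_n\sim\frac1{\sqrt{2\pi c\,s_n}}\ \inf_{t_n/2\le t\le2t_n}e^{nt}\mathcal Z(t).$$

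For the logarithm we can be more explicit. Put
$$H(t)=\sum_ph(pt),\qquad H_0(t)=\int_2^\infty\frac{h(ut)}{\log u}\,du,$$
$$\mathcal L(n)=\min_{t>0}\big(nt+H(t)\big),\qquad\mathcal L_0(n)=\min_{t>0}\big(nt+H_0(t)\big).$$
Here $e^{H(t)}$ is the Euler product of Goh and Schmutz.

**Theorem 2.** *We have*
$$\log\mu_n=\mathcal L(n)+\frac{n^{1/4}(\log n)^{3/4}}{3\sqrt c}+O\big((n\log n)^{1/4}\big).$$
*In particular $\log\mu_n=cs_n\Big(1-\dfrac{\log\log n+O(1)}{2\log n}\Big)$.*

**Theorem 3.** *Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta(s)$.*

*(a) We have $\log\mu_n=\mathcal L_0(n)+\dfrac{n^{1/4}(\log n)^{3/4}}{3\sqrt c}+O\big((n\log n)^{\Theta/2}\big)$.*

*(b) If $\theta\ge\frac12$ and $\log\mu_n\ge\mathcal L_0(n)-O(n^{\theta/2})$, then $\Theta\le\theta$.*

*(c) The Riemann hypothesis holds if and only if $\log\mu_n>\mathcal L_0(n)$ for all large $n$.*

Part (c) is an analogue of the criterion of Massias, Nicolas and Robin for the maximal order [MNR]; see also [DN]. The bound $\Theta\le7/8$ of the recent preprint [O] turns (a) into $\log\mu_n=\mathcal L_0(n)+O((n\log n)^{7/16})$. Our proofs do not use [O].

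### Method

We start from the key idea of Singh [Si, Proposition 4.1]. If the order is replaced by its least common multiple with an integer $m$, then cycles of length $jp$, with $j\mid m$ and $p$ a large prime, become *free*. They contribute an exact Euler factor $1+p(e^{G/p}-1)$. Singh takes $m$ fixed and obtains upper bounds for signed sums.

We let $m$ grow to $\operatorname{lcm}(1,\dots,\lfloor y\rfloor)$ and show that this changes the mean negligibly (Section 2). A cycle then couples at most two primes. This pair interaction produces the second term of Theorem 2 (Section 3). We evaluate it up to a factor $1+o(1)$ in Sections 4 and 5, and the free factors give a local limit theorem (Section 6).

The recursion in Section 5 is modelled on those for matchings [G] and edge covers [LLL]. Similar determinants occur in the asymptotics of permanents; see [T].

### Conventions

Throughout, $t$ is sufficiently small and $p,q$ denote primes. We use the prime number theorem in the form $\pi(x)=\operatorname{Li}(x)+O_B(x/\log^Bx)$ for every $B$.

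The function $h$ is positive, decreasing and convex, since $1+k$ is a Laplace transform. From $h\le k$, $|h'|\le|k'|$ and $h''\le k''$ we get
$$h(r)\ll(1+|\log r|)e^{-r/2},\qquad r|h'(r)|+r^2h''(r)\ll e^{-r/2}.\tag{2}$$

If a Poisson process $\Pi$ has $C_e$ points of type $e$, with mean $\nu_e$, then
$$\mathbb E[C_e\Phi(\Pi)]=\nu_e\,\mathbb E\Phi(\Pi+e),\qquad\frac{\partial}{\partial\nu_e}\mathbb E\Phi(\Pi)=\mathbb E[\Phi(\Pi+e)-\Phi(\Pi)].\tag{3}$$
To *tilt* a law by $W\ge0$ is to give it the density $W/\mathbb EW$.

## 2. All small multipliers can be made free

Following Shepp and Lloyd [SL], take a random partition with $C_\ell$ parts equal to $\ell$, where the $C_\ell$ are independent Poisson variables with means $\nu_\ell$. Let $V$ be the sum of the parts and $N$ their least common multiple. Put $\mu_0=1$ and $F(t)=\sum_n\mu_ne^{-nt}$. Cauchy's formula for the sizes of conjugacy classes gives
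$$\mathbb E[N;V=n]=(1-e^{-t})e^{-nt}\mu_n,\qquad\mathbb EN=(1-e^{-t})F(t).\tag{4}$$
These quantities are finite because $N\le\prod\ell^{C_\ell}$.

Let $\tilde N=\operatorname{lcm}(m,N)$ if no part exceeds $M$, and $\tilde N=0$ otherwise. Let $\tilde{\mathbb P}$ be the law tilted by $\tilde N$.

**Lemma 2.1.** *We have $\mathbb E|N-\tilde N|\ll X^{-10}\,\mathbb E\tilde N$ and $\mathbb E[V|N-\tilde N|]\ll X^{-3}\,\mathbb E\tilde N$.*

*Proof.* Let $\hat{\mathbb P}$ be the law tilted by $\hat N=\operatorname{lcm}(m,N)$. Adding a part $\ell$ multiplies $\hat N$ by at most $\ell$. So (3) gives
$$\hat{\mathbb E}C_\ell\le e^{-\ell t},\qquad\hat{\mathbb E}V^2\le\Big(\sum_\ell\ell e^{-\ell t}\Big)^2+\sum_\ell\ell^2e^{-\ell t}\ll X^4.$$
In particular, some part exceeds $M$ with $\hat{\mathbb P}$-probability $O(Xe^{-L^2})$.

We have $|N-\tilde N|\le\hat N$. Also $N=\tilde N$ unless some part exceeds $M$ or $m\nmid N$. By a union bound and Cauchy–Schwarz, it therefore suffices to prove
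$$\tilde{\mathbb P}(u\nmid N)\ll X^{-11}\quad\text{for each prime power }u\le y.$$

Give a partition with parts at most $M$ the weight $\tilde N\prod\nu_\ell^{C_\ell}/C_\ell!$. Let $\mathcal I$ be the set of primes in $(X/y,2X/y]$, so that $|\mathcal I|\asymp yQ^2/L$. A part divisible by $q\in\mathcal I$ has the form $jq$ with $j\le yL^2$, and $j$ has no prime factor in $\mathcal I$.

Fix $r=11000$. Let $\Sigma$ be the sum of the weight of $\omega'$ over all pairs $(S,\omega')$, where $S\subset\mathcal I$, $|S|=r$, and no part of $\omega'$ is divisible by $u$ or by a prime of $S$.

Let $\omega$ be a partition with $u\nmid N$. For each prime $p\le yL^2$ dividing $N$, mark one part containing the highest power of $p$. At most $yL^2=o(|\mathcal I|)$ primes of $\mathcal I$ divide marked parts, so $\gg|\mathcal I|^r$ sets $S$ avoid these primes. For such $S$, deleting all parts divisible by a prime of $S$ divides $\tilde N$ by exactly $\prod_{q\in S,\,q\mid N}q$. Summing over the possible deleted parts gives a factor at most $1+q(e^{2L/q}-1)\ll L$ for each $q\in S$. Hence the partitions with $u\nmid N$ have total weight $\ll(L/|\mathcal I|)^r\Sigma$.

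On the other hand, adding the parts $uq$ $(q\in S)$ to $\omega'$ multiplies its weight by $\prod_{q\in S}q\nu_{uq}\ge(e^{-2}/y)^r$. The result determines $(S,\omega')$, because the added parts are exactly those divisible by $u$. So the total weight of all partitions is $\gg y^{-r}\Sigma$. Therefore
$$\tilde{\mathbb P}(u\nmid N)\ll(Ly/|\mathcal I|)^r\ll Q^{-r}=X^{-11}.\qquad\square$$

Replace each part $\ell\le M$ by its set of atoms, and discard empty sets. This gives a Poisson process of singletons $\{u\}$ with intensities $b_u$ and pairs $\{u,v\}$ with intensities $b_{uv}$. In any such process, let $R_p$ be the largest of $m_p$ and the atoms in $\mathcal A_p$ that occur in some point. By (4) and Lemma 2.1,
$$Z(t):=\mathbb E\prod_{p\le M}R_p\ \sim\ \mathbb E\tilde N\ \sim\ tF(t)\qquad(t\to0).\tag{5}$$

## 3. The size of the pair interaction

**Proposition 3.1.** *We have $\log F(t)=H(t)+\frac13\sqrt{XL}+O(\sqrt X)$.*

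*Proof.* Put $D=\sqrt{XL}$. Note that $tD^2=L$ and $D\log L/L\ll\sqrt X$.

**Lower bound.** Choose a matching on the primes up to $D$, and take a part $pq$ for each matched pair. For each prime $p>D$, take at most one part $jp$ with $j\le D$. The parts are distinct and determine the choices. Their least common multiple is at least the product of the matched primes and the chosen primes above $D$. Hence
$$F(t)\ge\prod_{p>D}\Big(1+\sum_{j\le D}\frac{e^{-jpt}}j\Big)\cdot\sum_{\text{matchings}}\ \prod_{\{p,q\}}e^{-pqt}.$$
The logarithm of the first product is at least
$$H(t)-\pi(D)h(2t)-\sum_{j,p>D}e^{-jpt}=H(t)-O(\sqrt X).$$

Let $B=\lfloor L\rfloor$ and $r=\lfloor\pi(D)/(2B)\rfloor$. Split the first $2Br$ primes into $2B$ consecutive blocks of size $r$, and match block $i$ with block $2B+1-i$. There are $r!^B$ ways to do this.

Up to factors $1+O(\log L/L)$, we have $Br=D/L$ and $\log r=L/2$, and the last prime of block $i$ is $iD/(2B)$. To the same precision $\log(r!^B)=D/2$, and each of these matchings satisfies
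$$t\sum pq\le tD^2r\sum_{i\le B}\frac{i(2B+1-i)}{4B^2}=\frac D6.$$
Since $\frac12-\frac16=\frac13$, the lower bound follows.

**Upper bound.** By (5) it suffices to bound $Z$. Use $R_p\le m_p+\sum_{u\in\mathcal A_p}u\mathbf 1[u\text{ occurs}]$ and expand the product over $p$.

If all atoms of a set occur, then the set splits into singletons and pairs carried by distinct parts. The parts divisible by $d$ have total intensity at most $k(dt)/d$. By a union bound and (3), each singleton therefore contributes at most $k(ut)$ and each pair at most $k(uvt)$. For any numbers $\theta_u>0$, write $k(uvt)=\theta_u^{-1}\theta_v^{-1}\cdot\theta_u\theta_vk(uvt)$. This gives
$$Z\le\prod_{p\le M}\Big(m_p+\sum_{u\in\mathcal A_p}\big(k(ut)+\theta_u^{-1}\big)\Big)\cdot\exp\Big(\sum_{u<v}\theta_u\theta_vk(uvt)\Big).\tag{6}$$

Choose $\theta_u=(u/D)^2\exp(-t(D-u)_+^2/2)$. Put $r=uvt$. Since $k(r)\le(1+1/r)e^{-r}$,
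$$\theta_u\theta_vk(r)\le\frac{r^2+r}{L^2}\exp\Big(-r-\frac t2(D-u)_+^2-\frac t2(D-v)_+^2\Big).$$
There are three cases.

* If $u,v\le D$, the exponent equals $-L/2-t(D-u-v)^2/2$. These terms sum to $\ll(D/L)^2X^{-1/2}\le\sqrt X$.
* If $u\le D<v$, put $\rho=tu(v-D)$. Then $r\le L+\rho$ and the exponent is at most $-L/2-\rho$. So the term is $\ll X^{-1/2}e^{-\rho/2}$. Summing over $v$ gives $O(\sqrt X/u)$, and the sum of $1/u$ over all atoms is $O(1)$.
* If $u,v>D$, the term is $\ll X^{-1}e^{-(r-L)/2}$, and $r-L\ge tD(u-D)+tD(v-D)$. These terms sum to $O(1)$.

So the exponential in (6) is $e^{O(\sqrt X)}$.

In the product in (6), each prime $p\le\sqrt X$ gives a factor $X^{O(1)}$. Together these give $e^{O(\sqrt X)}$. For $p>\sqrt X$ we have $m_p=1$ and $\mathcal A_p\subset\{p,p^2\}$, so the logarithm of the factor is at most
$$h(pt)+\frac t2(D-p)_+^2+\log\Big(1+\frac{D^2}{p^2}\Big)+k(p^2t)+\frac{D^2}{p^4}.$$
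By Chebyshev's bound, the last three terms sum to $O(D/L+\sqrt X)=O(\sqrt X)$. Finally,
$$\frac t2\sum_{p\le D}(D-p)^2=t\int_0^D(D-u)\pi(u)\,du=\frac D3+O\Big(\frac{D\log L}L\Big).\qquad\square$$

## 4. The equations (1)

Suppose the process consists only of singletons, with arbitrary positive intensities $\lambda_u$. Then $g_p(d,\lambda)=\mathbb E\max(d,R_p)$. For $u\in\mathcal A_p$ put
$$f_u^d(\lambda)=\frac{g_p(\max(u,d),\lambda)}{g_p(d,\lambda)},\qquad f_u=f_u^{m_p}.$$

**Lemma 4.1.** *For $u\in\mathcal A_p$ and all positive $\lambda,\lambda'$:*

*(i) $1\le f_u^d\le f_u\le u$ and $\lambda_u(f_u-1)\le1$;*

*(ii) $|\log f_u(\lambda')-\log f_u(\lambda)|\le\max_{v\in\mathcal A_p}|\log(\lambda_v'/\lambda_v)|$;*

*(iii) $\partial f_u/\partial\lambda_u=-f_u(f_u-1)$.*

*Proof.* The quantity $f_u^d-1=\mathbb E(u-\max(d,R_p))_+/\mathbb E\max(d,R_p)$ lies in $[0,u-1]$ and is non-increasing in $d$.

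By (3), $\partial_{\lambda_v}\log g_p(d,\lambda)=f_v^d-1$ for $v\in\mathcal A_p$. Hence
$$\partial_{\lambda_v}\log f_u=f_v^u-f_v\in[1-f_v,\,0].$$
Taking $v=u$ gives (iii).

Again by (3), $\sum_{v\in\mathcal A_p}\lambda_v\mathbb E(v-R_p)_+$ is the expectation of the sum, over all points, of the decrease in $R_p$ when that point is deleted. At most one point causes a decrease, so this is at most $\mathbb ER_p$. Thus $\sum_{v\in\mathcal A_p}\lambda_v(f_v-1)\le1$. This completes (i), and gives (ii) by the mean value theorem. $\square$

Work in logarithmic coordinates with the supremum norm, on the box $1\le\xi_u\le u$. The map $\xi\mapsto\lambda$ in (1) has a non-negative Jacobian with row sums $1-b_u/\lambda_u$. These are bounded away from $1$ on the box. The map $\lambda\mapsto f(\lambda)$ is $1$-Lipschitz with values in the box. Banach's fixed point theorem gives the assertions made after (1).

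**From now on $(\lambda,\xi)$ denotes the solution of (1).** Let $\mathcal W$ be the set of atoms up to $Y$. We have $b_{uv}=0$ unless $u,v$ are coprime and $uv\le M$. In that case $u,v\in\mathcal W$ and $\nu_{uv}\le b_{uv}\le2L\nu_{uv}$. Also $\nu_u\le b_u\le2L\nu_u$.

Put $w_u=\lambda_u\xi_u$, so that $w_u\le\lambda_u+1$. Then
$$\lambda_u\le b_u+\sum_vb_{uv}v\le\frac{2LY}{y},\qquad w_u\le Q^3,\qquad b_u\ge\frac1{2u}\ \ \text{if }u\in\mathcal W.\tag{7}$$
For a prime $p\in\mathcal W$ the only other possible atom in $\mathcal A_p$ is $p^2>Y$. So $g_p(1,\lambda)\le1+p\lambda_p+2L$. Since $g_p(p,\lambda)\ge p$ and $p\lambda_p\ge\frac12$, we get
$$w_p\gg1/L\qquad(p\in\mathcal W\text{ prime}).\tag{8}$$

Define a Markov chain on $\mathcal W$ with a cemetery state $\dagger$ by
$$P_{uv}=b_{uv}\xi_v/\lambda_u,\qquad P_{u\dagger}=b_u/\lambda_u.$$
Then $w_uP_{uv}=b_{uv}\xi_u\xi_v$ is symmetric in $u$ and $v$. Let $P=(P_{uv})_{u,v\in\mathcal W}$. Write $\|\cdot\|$ for the supremum norm and the corresponding operator norm. Put
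$$\delta=Q^2X^{-1/2},\qquad J=\lceil Q^7\rceil.$$

**Lemma 4.2.** *We have $P_{uv}\le\delta$ for all $u,v\in\mathcal W$, and $\|P^J\|\le Xe^{-Q}$.*

*Proof.* Cut $(y,Y]$ into $O(L^3)$ intervals, each of logarithmic length between $L^{-2}/2$ and $L^{-2}$. Each contains $\gg y/L^3$ primes. Call two atoms *close* if they lie in the same interval or in adjacent ones. Let $[v]$ be the set of atoms in $\mathcal W$ with the same prime as $v$. It has at most $L$ elements.

*Step 1: comparison.* If $u,u'$ are close and $v\notin[u']$, then
$$b_u\ll Lb_{u'},\qquad b_{uv}\ll Lb_{u'v}+e^{-L^2/2}.\tag{9}$$
The first bound is clear. For the second we may assume $uv\le M$, so that $|uv-u'v|t\ll1$. If $u'v\le M$, the bounds on $b_{uv}$ and $b_{u'v}$ apply. Otherwise $uv\ge M/2$ and $b_{uv}\le e^{-L^2/2}$.

Multiplying by $\xi_v\le Y$ and summing gives
$$\lambda_u\big(1-P(u,[u'])\big)\ll L\lambda_{u'}.\tag{10}$$

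*Step 2: the entries.* Fix $v$. By symmetry, $\sum_pw_pP(p,[v])\le\sum_{v'\in[v]}w_{v'}\le LQ^3$. By (8), only $O(L^2Q^3)$ primes $p\in\mathcal W$ have $P(p,[v])>\frac12$.

Every other prime $p$ close to $v$ has $\lambda_p\ll L\lambda_v$ by (10). Then (8) gives $\xi_v\le1+1/\lambda_v\ll L^2\xi_p$. If also $p\nmid u$, then (9) gives
$$b_{uv}\xi_v\ll L^3b_{up}\xi_p+Ye^{-L^2/2}.$$
Averaging over these $\gg y/L^3$ primes yields $P_{uv}\ll L^6/y=o(\delta)$.

*Step 3: a spectral gap.* Now (10) shows that $\lambda_{u'}\ll L\lambda_u$ for all close $u,u'$. Together with (9) and $P(u,[u'])\le L\delta$, this gives
$$\sum_{v\in\mathcal W\cup\{\dagger\}}\min(P_{uv},P_{u'v})\gg L^{-2}.\tag{11}$$

Let $\phi$ be a real function on $\mathcal W$ and set $\phi_\dagger=0$. Put
$$e(u)=\sum_{v\in\mathcal W\cup\{\dagger\}}P_{uv}(\phi_u-\phi_v)^2,\qquad\mathcal E=\sum_uw_ue(u)\le2\langle\phi,(I-P)\phi\rangle_w.$$
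By (11), $(\phi_u-\phi_{u'})^2\ll L^2(e(u)+e(u'))$ for close $u,u'$. By (8), the $i$th interval contains a prime $p_i$ with $e(p_i)\ll L^4\mathcal E/y$.

If $u$ lies in the last interval, then $uv\ge M/2$ for every atom $v$. So $P_{u\dagger}\ge\frac12$ and $\phi_u^2\le2e(u)$. Passing along the $p_i$ from the last interval gives $\phi_{p_i}^2\ll L^{12}\mathcal E/y$ for every $i$. Hence $\phi_u^2\ll L^2e(u)+L^{12}\mathcal E/y$ for every $u\in\mathcal W$. By (7),
$$\langle\phi,\phi\rangle_w\ll L^{14}Q^5\mathcal E.$$

The matrix $P$ is self-adjoint on $\ell^2(w)$ and has non-negative entries. So its norm there equals its largest eigenvalue, which is at most $1-Q^{-6}$. By (7), passing to the supremum norm costs a factor at most $(\sum_{\mathcal W}w_u/\min_{\mathcal W}w_u)^{1/2}\le X$. $\square$

## 5. Evaluation of $Z(t)$

**Proposition 5.1.** *We have $\det(I+K)>0$ and $Z(t)=\mathcal Z(t)\big(1+O(X^{-2/5})\big)$.*

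For $0\le s\le1$, consider the process with pair intensities $sb_{uv}$ and singleton intensities
$$\beta_u=\lambda_u-s\sum_vb_{uv}\xi_v\ \ge\ b_u.$$
Let $Z_s=\mathbb E\prod_pR_p$. Then $Z_0=\prod_pg_p(m_p,\lambda)$ and $Z_1=Z(t)$. We shall compute $\frac d{ds}\log Z_s$. All estimates are uniform in $s$.

### An exact recursion

A *condition* $\tau$ consists of:

* a set of *removed* primes, with a number $\tau_u\in[0,1]$ for each of their atoms;
* a *floor* $d_p\in\{m_p\}\cup\mathcal A_p$ for every other prime $p\le M$. We call $p$ *raised* if $d_p>m_p$.

Let $|\tau|$ be the number of primes that are removed or raised. Under $\tau$, the intensity of each point is multiplied by $\tau_u$ for each removed atom $u$ in it, and the weight is
$$W=\prod_{p\text{ not removed}}\max(d_p,R_p).$$
Put $z_u^\tau=\tau_u$ if $u$ is removed. Otherwise put
$$z_u^\tau=\frac{\mathbb E_\tau W(\Pi+\{u\})}{\mathbb E_\tau W(\Pi)}\in[1,u].$$

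Let $u\in\mathcal A_p$ with $p$ not removed, and let $0\le\rho\le1$. Form the condition $\tau(u,\rho)$ by also removing $p$. Give the atoms of $p$ the value $1$ below $u$, the value $\rho$ at $u$, and the value $0$ above $u$.

**Lemma 5.2.** *If $u\in\mathcal A_p$ is not removed, then $z_u^\tau=f_u^{d_p}(\lambda^\tau)$, where*
$$\lambda_u^\tau=\beta_u+s\sum_vb_{uv}\int_0^1z_v^{\tau(u,\rho)}\,d\rho.\tag{12}$$

*Proof.* Let $W'=W/\max(d_p,R_p)$, and let $\mathbb Q$ be the law under $\tau$ tilted by $W'$. Let $n_u$ be the number of points containing $u$. Put $G(\rho)=\mathbb E_\tau[W'\rho^{n_u};R_p\le u]$.

Tilting by $\rho^{n_u}\mathbf 1[R_p\le u]$ turns the process under $\tau$ into the process under $\tau(u,\rho)$, and the weight for that condition is $W'$. So (3) gives
$$G'(\rho)/G(\rho)=\beta_u+s\sum_vb_{uv}z_v^{\tau(u,\rho)}.$$
For a removed $v$, the factor $\tau_v$ here comes from the intensity of $\{u,v\}$. Integrating over $\rho$ gives
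$$\mathbb Q(R_p<u)/\mathbb Q(R_p\le u)=G(0)/G(1)=e^{-\lambda_u^\tau}.$$
This holds for all $u\in\mathcal A_p$. So under $\mathbb Q$ the variable $R_p$ has the same law as in a singleton process with intensities $\lambda^\tau$. Finally,
$$z_u^\tau=\frac{\mathbb E_{\mathbb Q}\max(u,d_p,R_p)}{\mathbb E_{\mathbb Q}\max(d_p,R_p)}.\qquad\square$$

Note that $\lambda_u^\tau=\lambda_u$ when $u>Y$.

### First order

Call $v\in\mathcal W$ *simple* if $[v]=\{v\}$. A non-simple atom of $\mathcal W$ is a power of a prime below $Y/y$, so there are at most $Q^3$ of them. Call $v$ *ordinary* for $\tau$ if it is simple and its prime is neither removed nor raised.

If $|\tau|\le7J$, then by Lemma 4.2 the non-ordinary atoms have mass at most $\alpha:=8JL\delta$ in each row of $P$. Put
$$\eta=Q^{17}X^{-1/2},\qquad\text{so that }J\alpha=o(\eta).$$

**Lemma 5.3.** *Let $|\tau|\le2J$. Then $\lambda_u^\tau=\lambda_u(1+O(\eta))$ for every atom that is not removed. Moreover $z_u^\tau\le\xi_u(1+O(\eta))$ for every atom, and $z_u^\tau=\xi_u(1+O(\eta))$ if the prime of $u$ is neither removed nor raised.*

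*Proof.* For $u\in\mathcal W$ let $1+\epsilon_j(u)$ be the supremum of $\max(\lambda_u^\tau/\lambda_u,\lambda_u/\lambda_u^\tau)$ over the conditions with $|\tau|\le j$ that do not remove $u$. It is non-decreasing in $j$. By (7) and (12) it is at most $X$.

Let $j<6J$ and $|\tau'|\le j+1$. By Lemmas 4.1 and 5.2, the ratio $z_v^{\tau'}/\xi_v$ always lies in $[0,1+\|\epsilon_{j+1}\|]$. If $v$ is ordinary, both this ratio and its reciprocal are at most $1+\epsilon_{j+1}(v)$.

Let $|\tau|\le j$. By (12), $\lambda_u^\tau/\lambda_u$ is the mean of a random variable $U$. It equals $z_v^{\tau(u,\rho)}/\xi_v$ with probability $sP_{uv}\,d\rho$, and equals $1$ with the remaining probability. Thus
$$\mathbb EU\le1+(P\epsilon_{j+1})(u)+\alpha\|\epsilon_{j+1}\|.$$
Let $\mathcal O$ be the event that no non-ordinary $v$ is chosen. By Cauchy–Schwarz,
$$\mathbb EU\ge\frac{\mathbb P(\mathcal O)^2}{\mathbb E[U^{-1};\mathcal O]}\ge\frac{(1-\alpha)^2}{1+(P\epsilon_{j+1})(u)}.$$
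Together these give
$$\epsilon_j\le P\epsilon_{j+1}+3\alpha(1+\|\epsilon_{j+1}\|).$$

Iterate $J$ times and use Lemma 4.2. This gives $\|\epsilon_j\|\le\eta(1+\|\epsilon_{j+J}\|)$ for $j\le5J$. Four applications of the last inequality yield
$$\|\epsilon_{2J}\|\le\eta+\eta^2+\eta^3+\eta^4X\le2\eta.$$
The statements about $z^\tau$ now follow from Lemmas 4.1 and 5.2. $\square$

### Second order

For $u,v\in\mathcal W$ put
$$\gamma_v=\lambda_v(\xi_v-1)\in[0,1],\qquad T_{uv}=P_{uv}\gamma_v=\lambda_u^{-1}K_{uv}\lambda_v.$$
The entries of $K$ outside $\mathcal W\times\mathcal W$ vanish, so $\det(I+K)=\det(I+T)$. Since $0\le T\le P$ entrywise, Lemma 4.2 shows that $I+sT$ is invertible for $0\le s\le1$, with $\|(I+sT)^{-1}\|\le2J$. By continuity its determinant is positive.

For $a\in\mathcal W$ let $\Delta^a$ be the solution of
$$\Delta_u^a=-sT_{ua}/w_a-s\sum_vT_{uv}\Delta_v^a.\tag{13}$$
Since $T_{ua}/w_a=P_{ua}(\xi_a-1)/\xi_a\le\delta$, we have $\|\Delta^a\|\le2J\delta\le\eta$.

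Write $z_u$ for $z_u^\tau$ when $|\tau|=0$. Write $z_u^{(a)}$ when the only change is that the floor of the prime of $a$ is raised to $a$.

**Lemma 5.4.** *For distinct simple atoms $u$ and $a$,*
$$z_u^{(a)}-z_u=\xi_u\big(-\gamma_u\Delta_u^a+O(Q^{10}\eta^2)\big).$$

*Proof.* By Lemma 4.1(iii), $\partial^2f_v/\partial\lambda_v^2=(2f_v-1)f_v(f_v-1)$. Let $v$ be ordinary for a condition $\tau$ with $|\tau|\le2J$. Among the atoms of its prime, $\lambda^\tau$ and $\lambda$ can differ only at $v$. Taylor's theorem, Lemmas 4.1 and 5.3, and (7) give
$$\frac{z_v^\tau}{\xi_v}=1-\gamma_v\frac{\lambda_v^\tau-\lambda_v}{\lambda_v}+O(Q^3\eta^2).\tag{14}$$

Now consider conditions $\tau$ with $|\tau|\le J$ that raise no prime and do not remove $a$. Let $\tau^+$ be $\tau$ with the floor of the prime of $a$ raised to $a$. For $u\in\mathcal W\setminus\{a\}$ not removed, put $D_u^\tau=(\lambda_u^{\tau^+}-\lambda_u^\tau)/\lambda_u$. This is $O(\eta)$.

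For $|\tau|<J$, subtract the two instances of (12). The terms are as follows.

* The term $v=a$ gives $-sT_{ua}/w_a+O(\delta\eta)$, because raising the floor changes the value at $a$ from $\xi_a(1+O(\eta))$ to $1$.
* Removed atoms give $0$.
* The other non-simple atoms give $O(\alpha\eta)$ in total.
* To the remaining atoms, whose sum we mark by $\sum'$, we apply (14).

Hence
$$D_u^\tau=-sT_{ua}/w_a-s\,{\sum_v}'\,T_{uv}\int_0^1D_v^{\tau(u,\rho)}\,d\rho+O(Q^3\eta^2).$$
Restricting the sum in (13) in the same way changes it by $O(\alpha\eta)$.

Let $\epsilon_j'(u)$ be the supremum of $|D_u^\tau-\Delta_u^a|$ over these conditions with $|\tau|\le j$, and put $\epsilon_j'(a)=0$. We have shown that $\epsilon_j'\le P\epsilon_{j+1}'+O(Q^3\eta^2)$ for $j<J$. Iterating and using Lemma 4.2 gives $\|\epsilon_0'\|\ll Q^{10}\eta^2$. One more application of (14) finishes the proof. $\square$

### Proof of Proposition 5.1

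Let $u,a\in\mathcal W$ be coprime. Adding the point $\{u,a\}$ multiplies $Z_s$ by $z_az_u^{(a)}$. So (3) gives
$$\frac d{ds}\log Z_s=\frac12\sum_{u,a}b_{ua}\big(z_az_u^{(a)}-1\big)-\sum_{u,a}b_{ua}\xi_a(z_u-1).$$
By the symmetry of $b_{ua}$, this equals
$$-\frac12\sum_{u,a}b_{ua}(\xi_u-1)(\xi_a-1)+\frac12\sum_{u,a}b_{ua}\,c_{ua},\tag{15}$$
where $c_{ua}=z_a(z_u^{(a)}-z_u)+(z_a-\xi_a)(z_u-\xi_u)$.

If $u$ and $a$ are both simple, Lemmas 5.3 and 5.4 give
$$c_{ua}=\xi_u\xi_a\big(-\gamma_u\Delta_u^a+O(Q^{10}\eta^2)\big).$$
Otherwise Lemma 5.3 gives the same formula with error $O(\eta)$.

The numbers $b_{ua}\xi_u\xi_a=w_aP_{au}$ have sum at most $YQ^3$. Over the pairs containing a non-simple atom, their sum is at most $2Q^6$. So the total error is $\ll YQ^{13}\eta^2+Q^6\eta\ll X^{-2/5}$.

By (13), $-w_a\Delta_u^a$ is the $(u,a)$ entry of $(I+sT)^{-1}sT$. Therefore
$$\sum_{u,a}b_{ua}c_{ua}=\operatorname{tr}\big(sT^2(I+sT)^{-1}\big)+O(X^{-2/5}).$$
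Since $\operatorname{tr}T=0$, this trace equals $-\frac d{ds}\log\det(I+sT)$. Integrating (15) over $0\le s\le1$ proves the proposition. $\square$

## 6. A local limit theorem

**Proposition 6.1.** *If $t\to0$ and the integer $n$ satisfies $n=\tilde{\mathbb E}V+O(1)$, then*
$$\tilde{\mathbb P}(V=n)\sim(4\pi AX^3/L)^{-1/2}.$$

*Proof.* A part $\ell\le M$ divisible by a prime $p>Y$ equals $jp$ with $j<y$. So $j\mid m$, and the part is free in Singh's sense. For $Y<p\le M$, let $V_p$ be the sum of the parts divisible by $p$. Put $V_*=\sum_pV_p$ and $V_0=V-V_*$.

The weight $\tilde N$ factorizes accordingly. So under $\tilde{\mathbb P}$ the variable $V_0$ and all the $V_p$ are independent. The probability generating function of $V_p$ is $\Gamma_p(e^{-t}z)/\Gamma_p(e^{-t})$, where
$$\Gamma_p(z)=1+p\Big(\exp\Big(\frac1p\sum_{j\le M/p}\frac{z^{jp}}j\Big)-1\Big).$$

*Step 1: $V_0$ is concentrated.* Let $\xi(\ell)$ be the product of $\xi_u$ over the atoms of $\ell$. Adding an atom has the same effect on the weight as raising a floor. Apply (3), and then Lemma 5.3 with $s=1$, one atom at a time. For $\ell,\ell'\le M$ this gives
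$$\tilde{\mathbb E}C_\ell=\nu_\ell\xi(\ell)(1+O(\eta)),\qquad
\tilde{\mathbb E}\big[C_\ell(C_{\ell'}-\mathbf 1_{\ell=\ell'})\big]\le\nu_\ell\nu_{\ell'}\xi(\ell)\xi(\ell')(1+O(\eta)).$$
The sum of $\nu_\ell\xi(\ell)$ over the $\ell$ having $u$ as an atom is $w_u$. So the expected number of parts counted in $V_0$ is
$$\ll L+\sum_{p\le Y}\sum_{u\in\mathcal A_p}w_u\ll\sqrt XQ^5.$$
Hence $\operatorname{Var}V_0\ll M^2(\sqrt XQ^5+\eta XQ^{10})=o(X^3/L)$.

*Step 2: $V_*$ is asymptotically normal.* Compare the measure with generating function $\Gamma_p(e^{-t}z)$ with the measure having mass $1$ at $0$ and mass $e^{-jpt}/j$ at $jp$ for each $j\ge1$. For $0\le i\le3$ their $i$th moments differ by $O(M^iL^2/p)$. Both have total mass at least $1$. After normalization, the second has variance $p^2h''(pt)$ and $i$th moment $O(M^i)$. By (2) and the prime number theorem,
$$\sigma^2:=\operatorname{Var}V_*=\sum_{Y<p\le M}p^2h''(pt)+O(M^2L^2)\sim\frac{X^3}L\int_0^\infty r^2h''(r)\,dr=\frac{2AX^3}L.$$
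Also $\sum_p\tilde{\mathbb E}V_p^3\ll M^4=o(\sigma^3)$. So Lyapunov's central limit theorem applies.

*Step 3: the characteristic function.* In this step $\|x\|$ is the distance from $x$ to the nearest integer. For $X<p\le2X$, the variable $V_p$ takes each of the values $0$ and $p$ with probability $\gg1$. Thus, for some $c_1>0$,
$$|\tilde{\mathbb E}e^{2\pi i\alpha V_*}|\le\exp\Big(-c_1\sum_{X<p\le2X}\|p\alpha\|^2\Big).$$
If $|\alpha|\le1/(4X)$, the sum is $\gg\sigma^2\alpha^2$.

Let $1/(4X)<|\alpha|\le\frac12$. We claim that at least half of the primes in $(X,2X]$ satisfy $\|p\alpha\|>L^{-3}$, so that the sum is $\gg X/L^7$.

Suppose not. Then $\gg X/L$ of these primes satisfy $\|p\alpha\|\le L^{-3}$, and two of them differ by some $d\ll L$. So $\beta:=\|d\alpha\|\le2L^{-3}$, and all of them satisfy $\|p\beta\|\le dL^{-3}$.

If $\beta>1/(4X)$, the number of positive integers $j\le2X$ with $\|j\beta\|\le dL^{-3}$ is at most
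$$(2X\beta+2)(2dL^{-3}/\beta+1)\ll X/L^2,$$
a contradiction. If $\beta\le1/(4X)$, then $\alpha$ lies within $1/(4dX)$ of a fraction $a/d$ that is not an integer. For a prime $p\in(X,2X]$ the number $pa/d$ is not an integer either. So $\|p\alpha\|\ge1/(2d)>L^{-3}$, again a contradiction. This proves the claim.

*Step 4.* Fourier inversion and dominated convergence now give, uniformly in the integer $j$,
$$\sqrt{2\pi}\,\sigma\,\tilde{\mathbb P}(V_*=j)=\exp\Big(-\frac{(j-\tilde{\mathbb E}V_*)^2}{2\sigma^2}\Big)+o(1).$$
Put $j=n-V_0$ and average over $V_0$. By Step 1 the exponential tends to $1$ in probability. $\square$

## 7. Proofs of the theorems

### The saddle point

We have $H(t)=\int_0^\infty\pi(rX)|h'(r)|\,dr$. By (2), the range $r<X^{-1/2}$ contributes $O(\sqrt X)$. In the remaining range,
$$\pi(rX)=\frac{rX}L\Big(1+O\Big(\frac{1+|\log r|}L\Big)\Big).$$
Since $\int_0^\infty r|h'(r)|\,dr=A$, we get $H(t)=AX/L+O(X/L^2)$. The same argument applies to $H_0$. By Proposition 3.1, the same estimate holds for $\log F(t)$ and $\log(tF(t))$.

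Let $G$ be any of these four functions, and put $L_n=\log(1/t_n)$. On $[t_n/2,2t_n]$,
$$nt+G(t)=nt+\frac A{tL_n}+O\Big(\frac{s_n}{\log n}\Big).$$
So the minimum on this interval is
$$2\sqrt{An/L_n}+O(s_n/\log n),\tag{16}$$
and every minimizer satisfies
$$t=t_n\big(1+O((\log n)^{-1/2})\big).\tag{17}$$
The functions $H$, $H_0$ and $\log F$ are convex, so for them these minima are global.

### Proof of Theorem 1

Let $t$ minimize $nt+\log F(t)$. By (4), $\mathbb E[VN]=n\,\mathbb EN$. Since $n\le X^2$, Lemma 2.1 gives $\tilde{\mathbb E}V=n+o(1)$. By (4), Lemma 2.1 and Proposition 6.1,
$$\frac{\mu_ne^{-nt}}{F(t)}=\tilde{\mathbb P}(V=n)+O(X^{-10})\sim\frac t{\sqrt{4\pi AX/L}}.$$
By (17), $t\sim t_n$ and $AX/L\sim cs_n/2$. Thus
$$\mu_n\sim\frac{t_n}{\sqrt{2\pi c\,s_n}}\ \min_{t>0}e^{nt}F(t).\tag{18}$$

On $[t_n/2,2t_n]$, the minimizers of $e^{nt}F(t)$ and of $e^{nt}tF(t)$ are all asymptotic to $t_n$. So $t_n\min e^{nt}F(t)\sim\min e^{nt}tF(t)$. Finally, $tF(t)\sim\mathcal Z(t)$ uniformly on this interval, by (5) and Proposition 5.1. $\square$

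### Proof of Theorem 2

By (18), $\log\mu_n=\min_t(nt+\log F(t))+O(\log n)$. Whenever (17) holds,
$$\sqrt{XL}=c^{-1/2}n^{1/4}(\log n)^{3/4}+O\big((n\log n)^{1/4}\big).$$
Apply Proposition 3.1 at the minimizer for $H$ to get the upper bound, and at the minimizer for $\log F$ to get the lower bound. This proves the first assertion.

The second follows from (16) and $L_n=\frac12(\log n+\log\log n)+O(1)$. $\square$

### Proof of Theorem 3

(a) Let $\psi$ and $\vartheta$ be Chebyshev's functions. By [I, Theorem 30], $\int_0^x\psi(u)\,du=x^2/2+O(x^{1+\Theta})$. Since $\psi(u)-\vartheta(u)\ll\sqrt u$ and $\Theta\ge\frac12$,
$$R(x):=\int_2^x(\vartheta(u)-u)\,du\ll x^{1+\Theta}.$$
Put $f(u)=h(ut)/\log u$. By (2), $f''(u)\ll u^{-2}(1+|\log ut|)e^{-ut/2}$ for $u\ge2$. Two integrations by parts give
$$H(t)-H_0(t)=\int_2^\infty f''(u)R(u)\,du+O(L)\ll X^\Theta.$$
By (17), $\mathcal L(n)-\mathcal L_0(n)\ll(n\log n)^{\Theta/2}$. Now apply Theorem 2.

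(b) Given a small $t$, put $r=-H_0'(t)$ and $n=\lceil r\rceil$. By (2), $n\ll X^2$. By convexity, $\mathcal L_0(n)\ge\mathcal L_0(r)=rt+H_0(t)$. The hypothesis then gives
$$\log F(t)\ge\log\mu_n-nt\ge H_0(t)-O(X^\theta).$$
Fix $\theta'>\theta$. By Proposition 3.1 there is a constant $C$ such that
$$H(t)-H_0(t)+Ct^{-\theta'}\ge0\qquad(0<t\le1).\tag{19}$$

The transform $\hat h(s)=\int_0^\infty h(r)r^{s-1}dr$ is holomorphic for $\Re s>0$ and not identically zero. For $\Re s>1$,
$$\int_0^\infty(H-H_0)(t)\,t^{s-1}dt=\hat h(s)\Big(\sum_pp^{-s}-\int_2^\infty\frac{u^{-s}du}{\log u}\Big)=\hat h(s)\big(\log((s-1)\zeta(s))+E(s)\big).$$
Here $E$ is holomorphic for $\Re s>\frac12$. Indeed $\sum_pp^{-s}-\log\zeta(s)$ is holomorphic there, and $\log(s-1)+\int_2^\infty u^{-s}du/\log u$ has the entire derivative $(1-2^{1-s})/(s-1)$.

The part $t\ge1$ of the left side is entire. The right side has no singularity on the real ray $s>\frac12$. Landau's theorem [MV, Lemma 15.1] states that the abscissa of convergence of the Mellin transform of a non-negative function is a singular point. Applied to (19), it shows that the left side is holomorphic for $\Re s>\theta'$.

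So $\log((s-1)\zeta(s))$ extends meromorphically to this half-plane. The derivative of a meromorphic function has no nonzero residue, so $\zeta$ has no zero there. Now let $\theta'\to\theta$.

(c) If $\Theta=\frac12$, the positive second term in (a) dominates the error term. The converse is (b) with $\theta=\frac12$. $\square$
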